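\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title[Rationally smooth fillings of links]{Rationally smooth fillings, minimal models and a question of Koll\'ar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S50, 55P62; Secondary 14B05, 14M25, 57R65}
\keywords{links of singularities, rational homology manifolds, minimal models, surgery, weighted homogeneous singularities, toric singularities.}

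\begin{document}

\begin{abstract}
Koll\'ar asked whether the link of every $n$-dimensional isolated complex singularity bounds a rational homology manifold that has the rational homotopy type of an $n$-dimensional complex. We show that the answer is no for every $n\geq 3$, and that simply connected counterexamples exist exactly when $n\geq 5$. We then determine which links with $b_1=0$ do bound such a space. For weighted homogeneous singularities the criterion involves only the cohomology ring of the base and its polarization. For toric singularities it is combinatorial.
\end{abstract}
\maketitle

\section*{Introduction and Statement of the Main Results}

Let $(X,0)$ be a normal isolated complex singularity of dimension $n\geq 2$. Its \emph{link} $L$ is the intersection of $X$ with a small sphere around $0$. This is a closed connected oriented manifold of dimension $2n-1$. If $X$ is smoothable, then $L$ bounds a Milnor fibre, which is Stein and so has the homotopy type of an $n$-dimensional complex. The existence of such a filling restricts the cup products and the characteristic classes of $L$.

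Many singularities are not smoothable. With rational coefficients, however, these restrictions hold for all links. Durfee and Hain \cite{DH} proved that the cup product
$$H^i(L;\Q)\otimes H^j(L;\Q)\longrightarrow H^{i+j}(L;\Q)$$
vanishes when $i,j<n$ and $i+j\geq n$. The rational Pontryagin classes of $L$ also vanish in degrees $\geq n$. Koll\'ar asked whether a rational substitute for the Milnor fibre always exists.

\medskip
\noindent{\bf Question} (\cite[Question 64]{Ko}). \emph{Does every link of dimension $2n-1$ bound a $\Q$-homology manifold of dimension $2n$ that is $\Q$-homotopic to a finite simplicial complex of dimension $n$?}
\medskip

By a \emph{filling} of $L$ we mean a compact connected oriented $\Q$-homology manifold $U$ with boundary $L$. Its \emph{height} is the largest $k$ with $H_k(U;\Q)\neq 0$. We call $U$ \emph{thin} if its height is at most $n$. A positive answer to the question would give every link a thin filling. A resolution of $X$ is a filling of height at most $2n-2$, and this answers the question for $n=2$.

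The closest earlier results concern fillings by manifolds. Popescu-Pampu \cite{PP} used integral cup products to show that certain circle bundles over abelian varieties bound no manifold of homotopical dimension $n$. By the theorem of Durfee and Hain, this obstruction is torsion for every link. Bowden, Crowley and Stipsicz \cite{BCS} characterized the almost contact manifolds that are Stein fillable by the vanishing of a class in an integral bordism group. Koll\'ar's question discards torsion, and to our knowledge it has remained open for all $n\geq 3$.

\medskip

In this article we answer the question, and we describe the links with $b_1=0$ for which the desired filling exists.

Sections 1 and 2 collect known facts about minimal models and links. In Section 3 we construct links whose fillings all have large height. By a \emph{cone} over a projective manifold $Z$ we mean the normal affine cone defined by an ample line bundle on $Z$.

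\medskip
\noindent{\bf Theorem \ref{counter.thm}.}
{\it Let $L$ be the link of any cone over a projective manifold $Z$ of dimension $n-1$.
\begin{enumerate}[(a)]
\item If $n\geq 3$ and $Z$ is an abelian variety or a product of curves of positive genus, then every filling of $L$ has height at least $2n-2$.
\item If $n\geq 5$ and $Z=(\PP^1)^{n-1}$, then every filling of $L$ has height at least $2n-4$.
\item If $n\geq 5$, then every projective manifold of dimension $n-1$ can be blown up to a manifold $Z$ for which the conclusion of (b) holds.
\end{enumerate}
In each case $L$ has no thin filling.}
\medskip

So Koll\'ar's question has a negative answer for every $n\geq 3$. The cone over the Segre embedding of $(\PP^1)^{n-1}$ is toric, Gorenstein and terminal, and its link is simply connected.

The obstruction comes from Sullivan's partial minimal models. Let $D_r(L)\subset H^*(L;\Q)$ be the image of the cohomology of the $r$-minimal model of $L$. Let $C_r(L)$ be the subalgebra generated by $D_r(L)$ and the Pontryagin classes. In Section 4 we prove that the obstruction is complete when $b_1(L)=0$.

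\medskip
\noindent{\bf Theorem \ref{filling.thm}.}
{\it Let $L$ be a closed connected oriented smooth manifold of dimension $2n-1$ with $b_1(L)=0$, and let $1\leq r\leq n-2$. The following are equivalent.
\begin{enumerate}[(a)]
\item $L$ has a filling of height at most $2n-2-r$.
\item $C_r^{2n-1}(L)=0$.
\item $L$ has a simply connected filling that is smooth away from one interior point and is rationally homotopy equivalent to a finite simplicial complex of dimension at most $2n-2-r$.
\end{enumerate}}
\medskip

It follows that every link with $b_1=0$ has a thin filling if $n\leq 4$, and a filling of height at most $2n-4$ if $n\geq 4$. Hence the height bounds and the ranges of $n$ in Theorem \ref{counter.thm} (a) and (b) cannot be improved.

In Section 5 we make the criterion explicit for weighted homogeneous singularities. Here $Z=(X\setminus\{0\})/\C^*$ is a projective orbifold of dimension $m=n-1$, with an ample class $\omega$. Put $R=H^*(Z;\R)$. Let $\widehat R$ be the algebra obtained by keeping only the generators and relations of $R$ of degree at most $m$, and let $\eps:\widehat R\to R$ be the natural map.

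\medskip
\noindent{\bf Theorem \ref{ring.thm}.}
{\it Let $L$ be the link of a weighted homogeneous normal isolated singularity of dimension $n\geq 3$. The following are equivalent.
\begin{enumerate}[(a)]
\item $D_{n-2}^{2n-1}(L)=0$.
\item If $x\in\widehat R$ and $\omega x=0$ in $\widehat R$, then $\eps(x)=0$.
\item There are a Poincar\'e duality algebra $T$ of formal dimension $2n$, a class $w\in T^2$, and a homomorphism $j:T\to R$ that is bijective in degrees $<m$ and injective in degree $m$, such that $j(w)=\omega$ and $\int_T wx=\int_Z j(x)$ for all $x\in T^{2m}$.
\end{enumerate}
These conditions hold if $L$ has a thin filling. If $b_1(L)=0$, they are equivalent to the existence of a thin filling.}
\medskip

Condition (c) says that $H^*(Z)$ has the formal properties of the cohomology of an ample divisor with normal class $\omega$. When $b_1(L)>0$ we prove only that the conditions are necessary.

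Section 6 treats toric singularities. Let $\sigma\subset\R^n$ be the cone of such a singularity, and let $\Delta$ be the simplicial sphere formed by its proper faces. Call a set of $n$ linearly independent rays of $\sigma$ an \emph{admissible simplex} if any $\lfloor (n-1)/2\rfloor$ of them span a face of $\sigma$.

\medskip
\noindent{\bf Theorem \ref{toric.thm}.}
{\it The link of an isolated toric singularity of dimension $n\geq 3$ has a thin filling if and only if the fundamental cycle of $\Delta$ is the boundary of a rational linear combination of admissible simplices.}

\section{Fillings and Partial Minimal Models}

Homology and cohomology have rational coefficients unless we say otherwise. Algebras are graded commutative. Throughout, $L$ is a closed connected oriented smooth manifold of dimension $2n-1$.

\subsection{Fillings}

\begin{dfn}
A {\bf filling} of $L$ is a compact connected oriented polyhedral $\Q$-homology manifold $U$ of dimension $2n$ with boundary $L$. Its {\bf height} is the largest $k$ such that $H_k(U)\neq0$. It is {\bf thin} if its height is at most $n$.
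\end{dfn}

A map of spaces, or of commutative differential graded algebras (cdga's), is an {\bf $r$-equivalence} if it induces an isomorphism on $H^k$ for $k\leq r$ and an injection on $H^{r+1}$.

\begin{lem}\label{duality.lem}
A filling $U$ has height at most $2n-2-r$ if and only if the inclusion $L\to U$ is an $r$-equivalence.
\end{lem}

\begin{proof}
The inclusion is an $r$-equivalence exactly when $H^k(U,L)=0$ for $k\leq r+1$. By Lefschetz duality, $H^k(U,L)\simeq H_{2n-k}(U)$.
\end{proof}

\subsection{Partial minimal models}

In this subsection the ground field is $\Q$ or $\R$, and $H^0$ of every cdga is the ground field. A \emph{Sullivan algebra} is a cdga that is free on a well-ordered set of generators of positive degree, such that the differential of each generator is a polynomial in earlier ones. It is \emph{minimal} if these polynomials have no linear term. The next result is due to Sullivan \cite{Su}; see also \cite[\S5]{Mo}.

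\begin{prop}\label{sullivan.prop}
Let $r\geq1$.
\begin{enumerate}[(a)]
\item For every cdga $A$ there is an $r$-equivalence $M_r\to A$, where $M_r$ is a minimal Sullivan algebra generated in degrees $\leq r$. It is called an $r$-minimal model of $A$.
\item Let $f:A\to A'$ be an $r$-equivalence, and let $N$ be a Sullivan algebra generated in degrees $\leq r$. Then every morphism $N\to A'$ factors through $f$ up to homotopy. \hfill$\square$
\end{enumerate}
\end{prop}

\begin{dfn}
Let $D_r(A)$ be the image of $H^*(M_r)$ in $H^*(A)$. For a connected polyhedron $Y$, let $D_r(Y)\subset H^*(Y)$ be this subalgebra for the cdga of polynomial forms on $Y$. Let $C_r(L)\subset H^*(L)$ be the subalgebra generated by $D_r(L)$ and the rational Pontryagin classes of $L$.
\end{dfn}

\begin{lem}\label{D.lem}
\begin{enumerate}[(a)]
\item If $N$ is a Sullivan algebra generated in degrees $\leq r$, then every morphism $N\to A$ maps $H^*(N)$ into $D_r(A)$.
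\item If $f:A\to A'$ is an $r$-equivalence, then $f$ maps $D_r(A)$ onto $D_r(A')$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply Proposition \ref{sullivan.prop} (b) to $M_r\to A$. This also shows that $D_r(A)$ does not depend on the model. For (b), the composite $M_r\to A\to A'$ is an $r$-minimal model of $A'$.
\end{proof}

In particular $D_r\subset D_{r+1}$. Extension of scalars preserves $r$-minimal models, so $D_r(L)\otimes\R$ can be computed from any real cdga model of $L$.

\section{Links of Isolated Singularities}

\subsection{Resolutions}

Let $L$ be the link of a normal isolated singularity $(X,0)$ of dimension $n$. Let $Y$ be a resolution of a closed conical neighborhood of $0$, so that $\partial Y=L$. The following theorem is proved in \cite{GM}; see also \cite{St}.

\begin{thm}\label{resolution.thm}
The restriction $H^k(Y)\to H^k(L)$ is surjective for $k\leq n-1$ and zero for $k\geq n$. \hfill$\square$
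\end{thm}

The Pontryagin classes of $L$ are restricted from $Y$, so they vanish rationally in degrees $\geq n$.

\subsection{Weighted homogeneous singularities}\label{wh.sub}

Suppose now that $X$ is affine and has an effective $\C^*$-action with $\lim_{t\to0}t\cdot x=0$ for all $x\in X$. Put
$$m=n-1,\qquad Z=(X\setminus\{0\})/\C^*,\qquad R=H^*(Z;\R).$$
Then $L\to Z$ is a Seifert circle bundle over a projective orbifold, and $L$ is a quasi-regular Sasakian manifold \cite[Chapter 7]{BG}. Up to sign, the Euler class of the bundle is an ample class $\omega\in R^2$. A cone over a projective manifold is a special case.

The algebra $R$ has a Hodge structure compatible with products. It satisfies Poincar\'e duality, the hard Lefschetz theorem and the Hodge--Riemann relations for $\omega$ (\cite{EK}, \cite[\S7.2]{BG}).

\begin{thm}[Tievsky {\cite[\S4.3]{Ti}}]\label{tievsky.thm}
The cdga
$$R[y]=R\otimes\Lambda(y),\qquad \deg y=1,\quad dy=\omega,\quad d|_R=0,$$
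is connected to the de Rham algebra of $L$ by a chain of quasi-isomorphisms. \hfill$\square$
\end{thm}

By hard Lefschetz, $\omega:R^k\to R^{k+2}$ is injective for $k\leq m-1$ and surjective for $k\geq m-1$. Therefore
\begin{equation}\label{low.eq}
\operatorname{Im}\bigl(R\to H^*(R[y])\bigr)=\bigoplus_{k\leq n-1}H^k(L;\R).
\end{equation}

\section{Links without Thin Fillings}

\subsection{The obstruction}

\begin{prop}\label{obstruction.prop}
Let $r\geq1$. If $L$ has a filling of height at most $2n-2-r$, then $C_r^{2n-1}(L)=0$.
\end{prop}

\begin{proof}
Let $U$ be such a filling. The fundamental class of $L$ maps to zero in $H_{2n-1}(U)$, so $H^{2n-1}(U)\to H^{2n-1}(L)$ is zero. It therefore suffices to show that $C_r(L)$ lies in the image of $H^*(U)$.

For $D_r(L)$ this follows from Lemmas \ref{duality.lem} and \ref{D.lem} (b). For the Pontryagin classes, consider the double $U\cup (L\times[0,1])\cup(-U)$. It is a closed oriented polyhedral $\Q$-homology manifold, so it has Thom's rational Hirzebruch classes \cite{Th}. Since $L$ has a product neighborhood in the double, these restrict to the Hirzebruch classes of $L$ (see \cite[\S5]{CS}). The latter generate the same algebra as the Pontryagin classes, and the restriction factors through $U$.
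\end{proof}

\begin{rem}\label{general.rem}
Our counterexamples use only $D_r(L)$. The proof shows that $D_{n-2}^{2n-1}(L)=0$ whenever $L$ is contained in a space $U$ with $H^k(U,L)=0$ for $k<n$ and $H^{2n-1}(U)=0$. So it does not matter whether $U$ is triangulated. Non-orientable $U$ are excluded as well, provided that their orientation cover has no homology above degree $n$.
\end{rem}

The theorem of Durfee and Hain says that the top class of a link is not a sum of products of classes of low degree. It can still come from the first stages of the minimal model. The next lemma gives a way to see this.

\begin{lem}\label{annihilator.lem}
In the setting of \S\ref{wh.sub}, let $A$ be a real algebra with finitely many generators, of degrees between $1$ and $r$, and with relations of degrees at most $r+1$. Let $j:A\to R$ be a homomorphism. Suppose that $w\in A^2$ and $x\in A^{2m}$ satisfy
$$j(w)=\omega,\qquad wx=0,\qquad j(x)\neq0.$$
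Then $D_r^{2n-1}(L)\neq0$.
\end{lem}

\begin{proof}
Write $A=S/(\rho_1,\ldots,\rho_t)$, where $S$ is free on generators of degree $\leq r$. After removing redundant generators of degree one, we may assume that $2\leq\deg\rho_i\leq r+1$. Lift $w$ and $x$ to $S$. Then $wx=\sum_i\rho_ia_i$ for some $a_i\in S$.

Consider the Sullivan algebra
$$N=S\otimes\Lambda(z,v_1,\ldots,v_t),\qquad d|_S=0,\quad dz=w,\quad dv_i=\rho_i,$$
where $\Lambda$ denotes the free graded commutative algebra. It is generated in degrees $\leq r$. Extend $S\to A\to R$ to a morphism $N\to R[y]$ by $z\mapsto y$ and $v_i\mapsto0$. The element
$$zx-\sum_iv_ia_i$$
is a cocycle of degree $2m+1=2n-1$, and it maps to $y\,j(x)$. This is not a coboundary, because all coboundaries of $R[y]$ lie in $R$. Now apply Lemma \ref{D.lem} (a) and Theorem \ref{tievsky.thm}.
\end{proof}

For abelian varieties and $r=1$, the conclusion is visible in the classical minimal model of the Heisenberg nilmanifold. For $(\PP^1)^m$ and $r=3$, it appears in the proof of non-formality in \cite[\S3]{BFMT}. Related results on partial formality of Sasakian manifolds are in \cite{PS}.

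\subsection{Counterexamples}

\begin{thm}\label{counter.thm}
Let $L$ be the link of any cone over a projective manifold $Z$ of dimension $n-1$.
\begin{enumerate}[(a)]
\item If $n\geq 3$ and $Z$ is an abelian variety or a product of curves of positive genus, then every filling of $L$ has height at least $2n-2$.
\item If $n\geq 5$ and $Z=(\PP^1)^{n-1}$, then every filling of $L$ has height at least $2n-4$.
\item If $n\geq 5$, then every projective manifold of dimension $n-1$ can be blown up to a manifold $Z$ for which the conclusion of (b) holds.
\end{enumerate}
In each case $L$ has no thin filling.
\end{thm}

\begin{proof}
By Proposition \ref{obstruction.prop}, it is enough to verify the hypotheses of Lemma \ref{annihilator.lem} with $r=1$ in (a), and with $r=3$ in (b) and (c). The last assertion then follows, since the stated bounds exceed $n$.

\smallskip

(a) We claim that $R$ has generators in degree one and relations in degree two. For an abelian variety $R$ is an exterior algebra. For a curve of positive genus, choose a symplectic basis $a_i,b_i$ of $H^1$. In the exterior algebra on this basis, impose $a_ib_i=a_1b_1$ for all $i$, and set every product of two non-conjugate basis elements equal to zero. Any three distinct basis elements include a non-conjugate pair. So the quotient vanishes in degree three, and it is the cohomology of the curve. The claim passes to products by the K\"unneth formula.

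Now take $A=R$ and $w=\omega$, and let $x$ be the class of a point.

\smallskip

(b) Here $R=\R[x_1,\ldots,x_m]/(x_1^2,\ldots,x_m^2)$ has generators in degree two and relations in degree four. Take $A$, $w$ and $x$ as in (a).

\smallskip

(c) On the given manifold choose general very ample divisors $H_1,\ldots,H_m$. For $I\subset[m]=\{1,\ldots,m\}$ put $H_I=\bigcap_{i\in I}H_i$. Let $Z$ be obtained by blowing up the strict transforms of the $H_I$ with $|I|\geq2$, in order of increasing dimension. For each non-empty $I$ we get a smooth divisor $E_I\subset Z$. Two of these are disjoint unless one index set contains the other.

Let $F$ be a connected component of $E_{[m]}$. In local coordinates at the corresponding point of $H_{[m]}$, the construction is the barycentric subdivision of the positive orthant. So $F$ is the permutohedral toric variety, and the $E_I$ with $I\neq[m]$ cut out its invariant divisors. Hence
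$$H^*(F;\R)=\R[x_I:\emptyset\neq I\subsetneq[m]]/J,$$
where $J$ is generated by linear forms and by the products $x_Ix_{I'}$ with $I$ and $I'$ incomparable \cite{Da}.

Let $A$ be the algebra generated by $R^2$, subject to all the relations of degree four that hold in $R$. Two kinds of relations are among these. First, $[E_I][E_{I'}]=0$ for incomparable $I,I'$. Second, by the projection formula, $[F]a=0$ for every $a\in R^2$ with $a|_F=0$. Therefore $f\mapsto[F]\cdot f([E_I])$ defines a linear map
$$\phi:H^*(F;\R)\longrightarrow A^{*+2}.$$
The class $\omega$ differs from a combination of the $[E_I]$, $I\neq[m]$, by a class that vanishes on $F$. So $\omega\,\phi(f)=\phi(\omega|_F\cdot f)$.

Let $x$ be the image under $\phi$ of the class of a point of $F$. Then $\omega x=0$ in $A$, and $x$ maps to the class of a point of $Z$.
\end{proof}

\begin{cor}
The links in Theorem \ref{counter.thm} bound no Stein domain of pure dimension $n$, even if its interior is allowed to have quotient singularities or local complete intersection singularities. In particular, no small deformation of these cones has only such singularities.
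\end{cor}

\begin{proof}
Let $V$ be such a domain, with interior $V^\circ$. The complex $\Q[n]$ is perverse on $V^\circ$. The vanishing theorem for perverse sheaves on Stein spaces gives $H^k(V,L)=H^k_c(V^\circ)=0$ for $k<n$, and $H^k(V)=0$ for $k>n$ \cite[\S\S5.1--5.2]{Di}. So $D^{2n-1}_{n-2}(L)=0$ by Remark \ref{general.rem}. But the proof above shows that $D_r^{2n-1}(L)\neq0$ for some $r\leq n-2$.
\end{proof}

\section{Construction of Fillings}

In this section $b_1(L)=0$ and $1\leq r\leq n-2$. We prove the converse of Proposition \ref{obstruction.prop}. The method is Kreck's modified surgery \cite{Kr}, which was applied to Stein fillings in \cite{BCS}. We replace the normal type of $L$ by a rational version, and we move the torsion part of the bordism obstruction into a rational homology sphere.

\subsection{Normal structures}

Let $B\to BSO$ be a fibration with $B$ simply connected. A \emph{$B$-manifold} is a compact smooth manifold with a lift to $B$ of the classifying map of its stable normal bundle. The bordism groups $\Omega_*(B)$ are the homotopy groups of the Thom spectrum $MB$.

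We use the following standard fact \cite[\S3]{Kr}. Let $N$ be a $B$-manifold, and let $2k<\dim N$. Every element in the kernel of $\pi_k(N)\to\pi_k(B)$ is represented by a framed sphere in the interior of $N$, such that surgery on it gives a $B$-manifold that is $B$-bordant to $N$ relative to the boundary. Connected sums are also allowed. In particular, if $\dim N\geq5$, we can make $N$ connected and simply connected.

\begin{lem}\label{B.lem}
There are a fibration $B\to BSO$ and a $B$-structure $\nu:L\to B$ with the following properties.
\begin{enumerate}[(i)]
\item $B$ is simply connected, and $\pi_2(B)\to\pi_2(B)\otimes\Q$ is surjective.
\item $\nu$ is an $r$-equivalence.
\item $\nu^*H^*(B)=C_r(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $b_1(L)=0$, the $r$-minimal model $M_r$ of $L$ has finitely many generators, all of degree at least two. Its spatial realization is a simply connected rational space $P_0$ with $H^*(P_0)=H^*(M_r)$. The model is induced by a map $L\to P_0$ \cite[\S17]{FHT}.

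If $r+1=4i$ and $p_i(L)\notin D_r(L)$, put $P=P_0\times K(\Q,4i)$, and map $L$ to the second factor by $p_i(L)$. Otherwise put $P=P_0$. In both cases we get an $r$-equivalence $f:L\to P$. For every $i$ with $4i\leq r+1$ there is a class $q_i\in H^{4i}(P)$ such that $f^*q_i=p_i(L)$.

Let $p_i\in H^{4i}(BSO)$ be the Pontryagin classes of the inverse of the universal bundle. They are polynomial generators of $H^*(BSO)$, and the normal map of $L$ pulls them back to the $p_i(L)$. Define $B$ as the homotopy pullback of
$$P\xrightarrow{\ (q_i)\ }\prod_{4\leq 4i\leq r+1}K(\Q,4i)\xleftarrow{\ (p_i)\ }BSO.$$
The map $f$ and the normal map of $L$ lift to a map $\nu:L\to B$.

The middle space is $3$-connected. So $B$ is simply connected and $\pi_2(B)=\pi_2(P)\oplus\Z/2$, which gives (i). The fibre of $B\to P$ has cohomology $\Q[p_i:4i>r+1]$. By the Leray--Hirsch theorem,
$$H^*(B)=H^*(P)\otimes\Q[p_i:4i>r+1].$$
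This gives (ii) and (iii).
\end{proof}

\begin{lem}\label{sphere.lem}
If $C_r^{2n-1}(L)=0$, then $(L,\nu)$ is $B$-bordant to a rational homology sphere.
\end{lem}

\begin{proof}
Let $F$ be the homotopy fibre of the rationalization $B\to B_\Q$. Its homotopy groups are torsion, and it is simply connected by Lemma \ref{B.lem} (i). Hence $\widetilde H_*(F;\Q)=0$.

The homotopy fibre of $F\to B$ is the connected rational space $\Omega B_\Q$, which is acyclic modulo every prime $p$. So $H_*(B,F;\Z/p)=0$ for all $p$. The groups $H_*(B,F;\Z)$ are therefore $\Q$-vector spaces, and they equal $\widetilde H_*(B;\Q)$. By the Thom isomorphism, the connective spectrum $MB/MF$ has these homology groups. It is thus a rational spectrum, and its homotopy agrees with its homology. We obtain an exact sequence
$$\Omega_{2n-1}(F)\longrightarrow\Omega_{2n-1}(B)\longrightarrow H_{2n-1}(B;\Q),$$
in which the second map takes the image of the fundamental class.

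By the hypothesis and Lemma \ref{B.lem} (iii), $\nu_*[L]=0$ in $H_{2n-1}(B;\Q)$. Hence $L$ is $B$-bordant to a closed $F$-manifold $N$. We may take $N$ non-empty, connected and simply connected. It remains to turn $N$ into a rational homology sphere by surgeries over $F$.

Suppose that $N$ is not one already, and let $k>0$ be minimal with $H_k(N)\neq0$. By Poincar\'e duality, $2\leq k\leq n-1$. By the rational Hurewicz theorem, some element of $\pi_k(N)$ has non-zero image in $H_k(N)$. A non-zero multiple $\alpha$ of it dies in the torsion group $\pi_k(F)$. Let $N'$ be the result of surgery on $\alpha$. The trace of the surgery is homotopy equivalent to both
$$N\cup_\alpha e^{k+1}\qquad\text{and}\qquad N'\cup e^{2n-1-k}.$$
Since $2n-1-k\geq n\geq3$, the manifold $N'$ is simply connected and $\widetilde H_i(N')=0$ for $i<k$. We claim that $H_k(N')\simeq H_k(N)/\Q\alpha$.

For $k\leq n-2$ this follows from the two descriptions of the trace. For $k=n-1$ we argue as in \cite[\S5]{KM}. Let $N_0$ be the complement of an open tubular neighborhood of the sphere. Then $H_{n-1}(N,N_0)=0$. The map $H_n(N)\to H_n(N,N_0)=\Q$ is intersection with $\alpha$, so it is surjective by Poincar\'e duality. Hence $H_{n-1}(N_0)\simeq H_{n-1}(N)$. The manifold $N'$ is obtained from $N_0$ by attaching an $n$-cell along a parallel copy of the sphere, followed by a $(2n-1)$-cell. This proves the claim.

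After finitely many such surgeries the homology vanishes in degrees $1,\ldots,n-1$. The result is a rational homology sphere.
\end{proof}

\subsection{The filling theorem}

\begin{thm}\label{filling.thm}
Let $L$ be a closed connected oriented smooth manifold of dimension $2n-1$ with $b_1(L)=0$, and let $1\leq r\leq n-2$. The following are equivalent.
\begin{enumerate}[(a)]
\item $L$ has a filling of height at most $2n-2-r$.
\item $C_r^{2n-1}(L)=0$.
\item $L$ has a simply connected filling that is smooth away from one interior point and is rationally homotopy equivalent to a finite simplicial complex of dimension at most $2n-2-r$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by Proposition \ref{obstruction.prop}. Assume (b). By Lemma \ref{sphere.lem} there is a $B$-bordism $W$ from $L$ to a rational homology sphere $\Sigma$. We may take $W$ connected and simply connected.

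We arrange, by induction on $k\leq r+1$, that $H_i(W)\to H_i(B)$ is bijective for $i\leq k$. This holds for $k=1$. Let $2\leq k\leq r+1$, and suppose that the map is bijective for $i<k$. It is surjective for $i=k$, because $H_k(L)\to H_k(B)$ is surjective by Lemma \ref{B.lem} (ii). So $H_i(B,W)=0$ for $i\leq k$. The relative Hurewicz theorem, applied to the rationalizations, gives
$$\pi_{k+1}(B,W)\otimes\Q\simeq H_{k+1}(B,W).$$
Hence the kernel of $H_k(W)\to H_k(B)$ is spanned by images of elements $\alpha\in\pi_k(W)$ that die in $\pi_k(B)$.

Since $k\leq n-1$, we can do surgery on such an $\alpha$. Let $W'$ be the result. Then
$$W\cup_\alpha e^{k+1}\simeq W'\cup e^{2n-k},\qquad 2n-k\geq k+2.$$
So $W'$ is simply connected, its homology below degree $k$ is that of $W$, and $H_k(W')=H_k(W)/\Q\alpha$. Finitely many such surgeries kill the kernel, and this completes the induction.

Now $H_i(W)\simeq H_i(B)$ for $i\leq r+1$, so $L\to W$ is an $r$-equivalence. Let $U$ be the union of $W$ and the cone over $\Sigma$. It is a simply connected oriented polyhedral $\Q$-homology manifold with boundary $L$, smooth away from the cone point. For $i<2n$ we have $H_i(U,W)=\widetilde H_{i-1}(\Sigma)=0$. Hence $L\to U$ is also an $r$-equivalence, and $U$ has height at most $2n-2-r$ by Lemma \ref{duality.lem}.

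Finally, a simply connected space receives a rational homotopy equivalence from a CW complex whose cells correspond to a basis of its rational homology \cite[Theorem 9.11]{FHT}. For $U$ this complex is finite and has dimension at most $2n-2-r$. It is homotopy equivalent to a finite simplicial complex of the same dimension.
\end{proof}

\begin{cor}\label{sharp.cor}
Let $L$ be the link of a normal isolated singularity of dimension $n\geq3$, and assume that $b_1(L)=0$.
\begin{enumerate}[(a)]
\item If $H^i(L)=0$ for $0<i<n/2$, then Koll\'ar's question has a positive answer for $L$. This applies whenever $n\leq4$.
\item If $n\geq4$, then $L$ has a filling of height at most $2n-4$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The generators of the $(n-2)$-minimal model have degrees between $n/2$ and $n-2$. Their differentials are decomposable of degree at most $n-1$, hence zero. So $D_{n-2}(L)$ is generated by classes of degree at most $n-2$. By Theorem \ref{resolution.thm} these extend to a resolution $Y$, and so do the Pontryagin classes. Thus $C_{n-2}(L)$ lies in the image of $H^*(Y)$, which is zero in degree $2n-1$. Apply Theorem \ref{filling.thm} with $r=n-2$.

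(b) The $2$-minimal model is generated in degree two, so $C_2(L)$ lies in even degrees. Apply Theorem \ref{filling.thm} with $r=2$.
\end{proof}

\section{Thin Fillings of Weighted Homogeneous Singularities}

We return to the notation of \S\ref{wh.sub}, with $m=n-1\geq2$. Algebras in this section are real and equal to $\R$ in degree zero.

\begin{dfn}
For an algebra $A$, let $S$ be the free algebra on the graded vector space $A^1\oplus\cdots\oplus A^m$. Define $\widehat A$ as the quotient of $S$ by the ideal generated by the elements of degree $\leq m$ in the kernel of $S\to A$. Denote the natural map by $\eps:\widehat A\to A$.
\end{dfn}

The map $\eps$ is bijective in degrees $\leq m$, and we use it to identify the two algebras in those degrees. A homomorphism from $\widehat A$ to another algebra is the same as a graded linear map on $A^{\leq m}$ that preserves the unit and all products of total degree $\leq m$. Consequently, if an algebra has generators and relations in degrees $\leq m$ and maps to $A$ bijectively in those degrees, then it is $\widehat A$.

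By hard Lefschetz, $\eps:\widehat R\to R$ is surjective.

\begin{lem}\label{functional.lem}
The map $\eps$ kills the annihilator of $\omega$ in $\widehat R$ if and only if there is a linear form $\lambda$ on $\widehat R^{2m+2}$ such that
$$\lambda(\omega x)=\int_Z\eps(x)\qquad\text{for all }x\in\widehat R^{2m}.$$
\end{lem}

\begin{proof}
Such a $\lambda$ exists exactly when $\eps$ kills the annihilator in degree $2m$. The image of the annihilator is a homogeneous ideal of $R$. By Poincar\'e duality, it is zero if it is zero in degree $2m$.
\end{proof}

Let $Q\subset R$ be the subalgebra generated by the classes of degree less than $m$. Then $\widehat Q$ has generators in degrees $\leq m-1$ and relations in degrees $\leq m$. Note that $\omega\in Q$ if $m\geq3$.

\begin{lem}\label{hodge.lem}
Suppose that either $\omega\notin Q$, or $\omega\in Q$ and $\eps$ kills the annihilator of $\omega$ in $\widehat Q^{2m}$. Then $\eps$ kills the annihilator of $\omega$ in $\widehat R$.
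\end{lem}

\begin{proof}
Let $G$ be a complement of $Q^m$ in $R^m$. The algebra $\widehat Q\otimes\Lambda G$ has generators and relations in degrees $\leq m$, and it agrees with $R$ in those degrees. So
$$\widehat R=\widehat Q\otimes\Lambda G.$$

If $\omega\notin Q$, then $m=2$ and we may choose $G$ to contain $\omega$. In this case $\omega$ is a polynomial variable of $\widehat R$, and its annihilator is zero.

Suppose that $\omega\in Q$, and let $K$ be its annihilator in $\widehat Q$. Its annihilator in $\widehat R$ is $K\otimes\Lambda G$. We must therefore show that the ideal $\mathfrak a=\eps(K)$ of $Q$ is zero. By assumption $\mathfrak a^{2m}=0$, so $\mathfrak a^k$ is orthogonal to $Q^{2m-k}$ for every $k$.

By hard Lefschetz, $Q^k=R^k$ for all $k\neq m$. Hence $\mathfrak a^k=0$ for $k\neq m$. Since $\omega\mathfrak a=0$, the remaining piece $\mathfrak a^m$ lies in
$$Q^m_{\rm prim}=\{x\in Q^m:\omega x=0\}.$$
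The space $Q^m$ is spanned by products, so $Q^m_{\rm prim}$ is a sub-Hodge structure of the primitive cohomology of $Z$. By the Hodge--Riemann relations, the intersection pairing is non-degenerate on it. As $\mathfrak a^m$ is orthogonal to $Q^m_{\rm prim}$, it is zero.
\end{proof}

\begin{thm}\label{ring.thm}
Let $L$ be the link of a weighted homogeneous normal isolated singularity of dimension $n\geq 3$. The following are equivalent.
\begin{enumerate}[(a)]
\item $D_{n-2}^{2n-1}(L)=0$.
\item If $x\in\widehat R$ and $\omega x=0$ in $\widehat R$, then $\eps(x)=0$.
\item There are a Poincar\'e duality algebra $T$ of formal dimension $2n$, a class $w\in T^2$, and a homomorphism $j:T\to R$ that is bijective in degrees $<m$ and injective in degree $m$, such that $j(w)=\omega$ and $\int_T wx=\int_Z j(x)$ for all $x\in T^{2m}$.
\end{enumerate}
These conditions hold if $L$ has a thin filling. If $b_1(L)=0$, they are equivalent to the existence of a thin filling.
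\end{thm}

\begin{proof}
(b)$\Rightarrow$(a). Put $\widehat R[y]=\widehat R\otimes\Lambda(y)$ with $dy=\omega$. The morphism $\widehat R[y]\to R[y]$ is bijective in degrees $\leq m$. So it induces an isomorphism on $H^k$ for $k\leq m-1$ and an injection on $H^m$. In other words, it is an $(n-2)$-equivalence. By Lemma \ref{D.lem} (b), $D_{n-2}(L)$ lies in the image of $H^*(\widehat R[y])$.

A cocycle of $\widehat R[y]$ has the form $a+yx$ with $\omega x=0$. By (b) it maps to $\eps(a)\in R$. So $D_{n-2}(L)$ is contained in the subalgebra \eqref{low.eq}. The Pontryagin classes lie in this subalgebra too, by Theorem \ref{resolution.thm}. We conclude that
\begin{equation}\label{C.eq}
C_{n-2}^{2n-1}(L)=0,
\end{equation}
and (a) follows.

\smallskip

(b)$\Rightarrow$(c). Take $\lambda$ from Lemma \ref{functional.lem}, and extend it by zero to the other degrees. Put $I=\{x\in\widehat R:\lambda(x\widehat R)=0\}$. Then $T=\widehat R/I$ is a Poincar\'e duality algebra of formal dimension $2m+2$, with integral $\lambda$. For $x\in I$ and $x'\in\widehat R$ we have $\int_Z\eps(xx')=\lambda(\omega xx')=0$, so $\eps(x)=0$. Thus $\eps$ induces a map $j:T\to R$ that is bijective in degrees $\leq m$. Take for $w$ the image of $\omega$.

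\smallskip

(a)$\Rightarrow$(b) and (c)$\Rightarrow$(b). By Lemma \ref{hodge.lem} we may assume that $\omega\in Q$. It then suffices to prove that $\eps(x)=0$ for every $x\in\widehat Q^{2m}$ with $\omega x=0$.

Under (a), this is Lemma \ref{annihilator.lem} for $A=\widehat Q$ and $r=m-1=n-2$.

Under (c), the image of $j$ contains $Q$, and $j$ is injective in degrees $\leq m$. So $\widehat Q\to R$ lifts to a homomorphism $g:\widehat Q\to T$ with $g(\omega)=w$. Then
$$\int_Z\eps(x)=\int_Tw\,g(x)=\int_Tg(\omega x)=0.$$

\smallskip

A thin filling gives (a) by Proposition \ref{obstruction.prop}. If $b_1(L)=0$, then \eqref{C.eq} and Theorem \ref{filling.thm} give the converse.
\end{proof}

\begin{rem}
If $Z$ is an ample divisor in a projective manifold $V$ and $\omega$ is its normal class, then (c) holds with $T=H^*(V;\R)$. The use of the Lefschetz theorems to show that a manifold is not an ample divisor goes back to Sommese \cite{So}. By the theorem, every thin filling, however it is constructed, forces such an algebra $T$ to exist. The conditions are also unchanged when $\omega$ is replaced by a positive multiple, unlike the torsion obstruction of \cite{PP}.
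\end{rem}

\begin{cor}\label{presented.cor}
If $H^*(Z;\R)$ has a presentation with generators and relations of degree at most $\dim_\C Z$, then $L$ has no thin filling.
\end{cor}

\begin{proof}
Here $\widehat R=R$, and the class of a point violates (b).
\end{proof}

\begin{ex}
The cohomology of the Grassmannian of $k$-planes in $\C^N$ has generators and relations in degrees $\leq 2N$. So Corollary \ref{presented.cor} applies when $k(N-k)\geq2N$.
\end{ex}

\begin{ex}
Let $V$ be any projective manifold of dimension $d\geq2$. By hard Lefschetz, $H^*(V;\R)$ is generated in degrees $\leq d$. It vanishes above degree $2d$, so its relations are generated in degrees $\leq3d$. Hence no cone over $V\times V\times V$ has a link with a thin filling.
\end{ex}

\section{Toric Singularities}

Let $\sigma\subset\R^n$ be a strongly convex rational cone of dimension $n\geq3$ whose proper faces are smooth. Let $X$ be the associated affine toric variety, and let $L$ be the link of its fixed point. Denote by $v_1,\ldots,v_t$ the primitive generators of the rays of $\sigma$. The proper faces of $\sigma$ form a simplicial sphere $\Delta$ on $\{1,\ldots,t\}$, whose facets have $m=n-1$ elements. Put $s=\lfloor m/2\rfloor$.

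\begin{dfn}
An $n$-element set $\tau\subset\{1,\ldots,t\}$ is an {\bf admissible simplex} if the vectors $v_i$, $i\in\tau$, are linearly independent and every subset of $\tau$ with at most $s$ elements belongs to $\Delta$.
\end{dfn}

Choose a primitive lattice vector $v_0$ in the interior of $\sigma$. It defines a $\C^*$-action as in \S\ref{wh.sub}, and $Z$ is the toric variety of the fan obtained by projecting $\partial\sigma$ along $v_0$. For a linear form $\ell$ on $\R^n$ put $\theta_\ell=\sum_{i=1}^t\ell(v_i)x_i$. For a set $\gamma$ of indices put $x_\gamma=\prod_{i\in\gamma}x_i$. By \cite{Da},
$$R=\R[x_1,\ldots,x_t]\big/\bigl(x_\gamma\ (\gamma\notin\Delta),\ \ \theta_\ell\ (\ell(v_0)=0)\bigr),\qquad\deg x_i=2.$$
In particular $b_1(L)=0$. The algebra $\widehat R$ has the same presentation, except that only the relations $x_\gamma$ with $|\gamma|\leq s$ are kept. After multiplying $\omega$ by a non-zero constant, we have
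\begin{equation}\label{theta.eq}
\theta_\ell=\ell(v_0)\,\omega\quad\text{in }\widehat R,\text{ for every }\ell.
\end{equation}

We work with oriented simplicial chains on the vertex set $\{0,1,\ldots,t\}$. Let $\tau$ be an ordered $n$-element subset such that $v_\tau=(v_i)_{i\in\tau}$ is a basis of $\R^n$, and let $(\xi_{\tau,i})_{i\in\tau}$ be the dual basis. For $f\in\R[x_0,\ldots,x_t]$, let $f_\tau$ be the polynomial on $\R^n$ obtained by substituting $\xi_{\tau,i}$ for $x_i$ if $i\in\tau$, and $0$ otherwise. Put
$$e_\tau=\det(v_\tau)\prod_{i\in\tau}\xi_{\tau,i}.$$
Up to sign, this is the equivariant Euler class at the fixed point of the toric orbifold of the cone spanned by $v_\tau$. For a chain $c=\sum c_\tau[\tau]$ of such simplices, the rational function
$$I_c(f)=\sum_\tau c_\tau\frac{f_\tau}{e_\tau}$$
does not depend on how each $\tau$ is ordered.

Orient each facet $\rho$ of $\Delta$ so that $\det(v_0,v_\rho)>0$. Put $[\Delta]=\sum_\rho[\rho]$ and $c_0=\sum_\rho[0,\rho]$. Then $\partial c_0=[\Delta]$. The localization formula for $Z$ \cite{Br} reads
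\begin{equation}\label{localization.eq}
\int_Zg=I_{c_0}(x_0g)
\end{equation}
for every homogeneous $g\in\R[x_1,\ldots,x_t]$ of polynomial degree $m$. Here we have normalized the integral by a non-zero constant, which does not affect Lemma \ref{functional.lem}.

The next lemma is the usual cancellation of poles for complete fans \cite{Br} and multi-fans \cite{HM}. We include the proof for the chains that we need.

\begin{lem}\label{poles.lem}
If $\partial c=0$, then $I_c(f)$ is a polynomial for every $f$.
\end{lem}

\begin{proof}
The poles of $I_c(f)$ are at most simple. They lie along hyperplanes $H$ spanned by $v_\rho$, where $\rho$ is a facet of a simplex of $c$. For $\tau=(i,\rho)$ we have $\xi_{\tau,i}=\det(\,\cdot\,,v_\rho)/\det(v_\tau)$, and so
$$\frac{f_\tau}{e_\tau}=\frac{1}{\det(\,\cdot\,,v_\rho)}\cdot\frac{f_\tau}{\prod_{k\in\rho}\xi_{\tau,k}}.$$
The restriction of the last factor to $H$ depends on $\rho$ but not on $i$. Hence the contribution of $\rho$ to the residue along $H$ is a multiple of $\sum_ic_{(i,\rho)}$. This sum is the coefficient of $[\rho]$ in $\partial c$, which is zero.
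\end{proof}

\begin{thm}\label{toric.thm}
The link of an isolated toric singularity of dimension $n\geq 3$ has a thin filling if and only if the fundamental cycle of $\Delta$ is the boundary of a rational linear combination of admissible simplices.
\end{thm}

\begin{proof}
By Theorem \ref{ring.thm} and Lemma \ref{functional.lem}, a thin filling exists if and only if there is a linear form $\lambda$ on $\widehat R^{2n}$ with $\lambda(\omega g)=\int_Zg$ for all $g$ of polynomial degree $m$. The equation $\partial c=[\Delta]$ is a linear system with rational coefficients, so it is enough to consider real chains.

\smallskip

Suppose that $\lambda$ exists. Put
$$c=\sum_\tau\lambda(x_\tau)\det(v_\tau)\,[\tau],$$
where the sum runs over the $n$-element subsets of $\{1,\ldots,t\}$, each with any ordering. Only admissible simplices have a non-zero coefficient. Let $\rho$ be an ordered $m$-element subset, and put $\ell=\det(\,\cdot\,,v_\rho)$. By \eqref{theta.eq}, the coefficient of $[\rho]$ in $\partial c$ is
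$$\sum_{i=1}^t\lambda(x_ix_\rho)\det(v_i,v_\rho)=\lambda(\theta_\ell x_\rho)=\det(v_0,v_\rho)\int_Zx_\rho.$$
By \eqref{localization.eq} this is $1$ if $\rho$ is a positively oriented facet of $\Delta$, and $0$ if $\rho\notin\Delta$. So $\partial c=[\Delta]$.

\smallskip

Conversely, suppose that $\partial c=[\Delta]$ for a chain $c$ of admissible simplices. Then $z=c-c_0$ is a cycle. For $f\in\R[x_1,\ldots,x_t]$ homogeneous of polynomial degree $n$, put $\lambda(f)=I_z(f)$. This is a constant by Lemma \ref{poles.lem}. If $\gamma\notin\Delta$ and $|\gamma|\leq s$, then no simplex of $z$ contains $\gamma$. So $\lambda$ kills the multiples of $x_\gamma$.

Let $g$ be homogeneous of polynomial degree $m$. Then $I_z(g)$ is a polynomial of degree $-1$, so it is zero. For every $\ell$ and every simplex $\tau$ of $z$ we have $(\theta_\ell+\ell(v_0)x_0)_\tau=\ell$. Hence
$$I_z\bigl((\theta_\ell+\ell(v_0)x_0)g\bigr)=\ell\cdot I_z(g)=0.$$
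No simplex of $c$ contains $0$. Together with \eqref{localization.eq}, this gives
$$\lambda(\theta_\ell g)=-\ell(v_0)I_z(x_0g)=\ell(v_0)I_{c_0}(x_0g)=\ell(v_0)\int_Zg.$$
Taking $\ell(v_0)=0$, we see that $\lambda$ descends to $\widehat R^{2n}$. Taking $\ell(v_0)=1$, we get $\lambda(\omega g)=\int_Zg$.
\end{proof}

\begin{ex}
Suppose that $n\geq5$ and that $\Delta$ is a flag complex. An admissible simplex would be a set of $n$ pairwise adjacent vertices, hence a face of $\Delta$. But faces have at most $n-1$ elements. So there are no admissible simplices, and $L$ has no thin filling.
\end{ex}

\begin{ex}
Suppose that any $s$ rays of $\sigma$ span a face. Then every triangulation of $\sigma$ without new rays consists of admissible simplices, so $L$ has a thin filling.
\end{ex}

\begin{rem}
If $\sigma$ has a triangulation by admissible simplices, then the associated toric modification of $X$ gives a thin filling directly. It is an orbifold, and its central fibre has real dimension at most $2(n-s-1)\leq n$. Triangulations with no interior faces of low dimension are the stacked triangulations of the generalized lower bound theorem \cite{MN}. Theorem \ref{toric.thm} says that a thin filling exists exactly when such a triangulation exists with rational, possibly negative, multiplicities. The passage from $\lambda$ to $c$ in its proof is a form of the correspondence between stresses and simplicial homology in \cite{TW}.
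\end{rem}

\end{document}
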